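\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rips}[1][\delta]{\mathcal{R}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emet}{\varepsilon_{\mathrm{met}}}
\newcommand{\efun}{\varepsilon_{\mathrm{fun}}}
\DeclareMathOperator{\ecc}{ecc}
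\DeclareMathOperator{\diam}{diam}

\title{Jammed sets and function-Rips complexes:\\
Stability criteria and Latschev theorems at large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The function-Rips complex of a fixed scale $\delta$ does not depend continuously on its input. Oudot and Waas proved that it is stable at small scales on spaces of curvature bounded above, and asked where it is stable in general. We give a necessary and sufficient condition for every compact metric space $M$ and every scale. Function-Rips persistent homology is continuous at $(M,f)$, in each degree and for all continuous $f$, if and only if $M$ contains no jammed set of diameter $\delta$. This is a finite set in which no point can be moved slightly so as to lie at distance less than $\delta$ from all the others. We also characterize Lipschitz stability, degree by degree for all compact spaces, and for the whole persistent homotopy type under a semiconvexity assumption. The method extends Latschev's theorem to all non-critical scales of a closed Riemannian manifold. The exceptional scales can fill intervals. On the round $2$-sphere every scale close to $\pi$ is a scale of discontinuity, and on slightly perturbed spheres Latschev's theorem fails on an interval of scales. The latter answers a question of Adams, Chowdhury, Jaffe and Sibanda.
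\end{abstract}

\tableofcontents

\section{Introduction}

This article treats two questions about the Vietoris-Rips complex $\Rips$ of a fixed scale $\delta$. Both start from the following result.

\begin{theorem*}[Hausmann \cite{Hau95}, Latschev \cite{Lat01}]
If $M$ is a closed Riemannian manifold and $\delta>0$ is small enough, then $\Rips(X)\simeq\Rips(M)\simeq M$ for all metric spaces $X$ sufficiently close to $M$ in the Gromov-Hausdorff distance.
\end{theorem*}

The theorem has been made quantitative \cite{Maj}, and extended to spaces of curvature bounded above \cite{KMT} and to spaces with coherent centers \cite{Kom26}. All these results stay in the range of scales where $\Rips(M)\simeq M$. The first question is whether $\Rips(X)\simeq\Rips(M)$ remains true beyond that range. For dense subsets $X$ it does on the circle \cite{AA17}, and it does not on ellipses and polygons with the Euclidean metric \cite{AAR19,ACJS18}. Adams, Chowdhury, Jaffe and Sibanda \cite{ACJS18} asked whether it does on Riemannian manifolds.

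The second question concerns spaces equipped with a function $f\colon M\to\R^N$. The Rips complexes of the sublevel sets of $f$ form the \emph{function-Rips complex} $\Rips(M^\bullet)$, which is used to estimate the persistent homology of $f$ from a sample \cite{CGOS11}. With $\delta$ fixed, the assignment $(X,g)\mapsto\Rips(X^\bullet)$ is discontinuous. Oudot and Waas \cite[Section 7]{OW26} therefore ask at which pairs $(M,f)$ it is continuous or stable. They prove that it is Lipschitz at $(M,f)$, for all Lipschitz $f$, when $M$ has curvature bounded above or positive reach and $\delta$ is small.

We determine exactly which compact spaces and scales have this property in each degree. The answer involves the following notions.
\begin{enumerate}
\item The \emph{eccentricity} of $z\in M$ with respect to a non-empty compact set $A\subset M$ is $\ecc_A(z)=\max_{a\in A}d(z,a)$.
\item A finite set $A$ of diameter $\delta$ is \emph{jammed} if $\ecc_A\geq\delta$ on a neighborhood of $A$. Three equally spaced points on a circle are an example.
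\item As in \cite{OW26}, pairs are compared by correspondences $\approx_{\emet,\efun}$, which distort distances by at most $\emet$ and function values by at most $\efun$. Filtered spaces are compared by interleavings $\simeq_\theta$ in the persistent homotopy category.
\item $P_k$ denotes the $k$-th Postnikov truncation. It retains homotopy and homology groups up to degree $k$. Homology is taken over a fixed field.
\end{enumerate}

\begin{theorem}[Continuity criterion]\label{thm:continuity}
For a compact metric space $M$ and $\delta>0$, the following are equivalent.
\begin{enumerate}
\item $M$ contains no jammed set of diameter $\delta$.
\item For all $k,N\geq0$ and all continuous $f\colon M\to\R^N$, the assignment $(X,g)\mapsto P_k\Rips(X^\bullet)$ is continuous at $(M,f)$.
\item For all $k\geq 0$ and all $1$-Lipschitz $f\colon M\to\R$, the persistence module $H_k\Rips(X^\bullet)$ converges to $H_k\Rips(M^\bullet)$ as finite pairs $(X,g)$ converge to $(M,f)$.
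\end{enumerate}
More precisely, (2) holds for a given $k$ if no jammed set of diameter $\delta$ has at most $k+2$ points. If $A$ is such a set with $n$ points, then (3) fails for $k=n-1$ and $f=d(-,A)$.
\end{theorem}

No assumption is made on curvature, dimension, local connectivity or the size of $\delta$. To state the quantitative version, call $z$ an \emph{$e$-center} of a finite set $\sigma$ if $\ecc_\sigma(z)<\delta-e$.

\begin{theorem}[Lipschitz criterion]\label{thm:lipschitz}
For a compact metric space $M$ and $\delta>0$, the following are equivalent.
\begin{enumerate}
\item For every $n$ there is a $C\geq1$ such that, for all small $e>0$, each set $\sigma\subset M$ with at most $n$ points and $\diam\sigma<\delta+e$ has an $e$-center $z$ with $d(z,\sigma)\leq Ce$.
\item For every $k\geq0$ there are $K,\eps_0>0$ such that, for each $L$-Lipschitz $f\colon M\to\R^N$, each correspondence $(X,g)\approx_{\emet,\efun}(M,f)$ with $\emet\leq\eps_0$ yields an interleaving
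\[
P_k\Rips(X^\bullet)\simeq_{KL\emet+\efun}P_k\Rips(M^\bullet).
\]
\item Statement (2) holds with $H_k$ in place of $P_k$, for $N=L=1$ and finite $X$.
\end{enumerate}
In (2) one can take $K=C+C^2+\dots+C^{k+1}$, with $C$ the constant for $n=k+2$.
\end{theorem}

Under a mild regularity assumption the truncation can be removed. We call it \emph{semiconvexity at scale $\delta$} (Definition \ref{def:semiconvex}). It holds at all scales for compact sets of positive reach, below the injectivity radius for closed Riemannian manifolds, and below the diameter of the model plane for compact $\mathrm{CAT}(\kappa)$ spaces. Call a compact set $A$ of diameter $\delta$ \emph{critical} if it is jammed to first order: for all $a\in A$ and $\mu>0$, we have $\ecc_A(z)\geq\delta-\mu\,d(a,z)$ on a neighborhood of $a$.

\begin{theorem}[Dichotomy for the persistent homotopy type]\label{thm:dichotomy}
Let $M$ be compact and semiconvex at scale $\delta$.
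\begin{enumerate}
\item If $M$ contains no critical set of diameter $\delta$, there are $K,\eps_0>0$ such that, for each $L$-Lipschitz $f\colon M\to\R^N$, each correspondence $(X,g)\approx_{\emet,\efun}(M,f)$ with $\emet\leq\eps_0$ yields an interleaving
\[
\Rips(X^\bullet)\simeq_{KL\emet+\efun}\Rips(M^\bullet).
\]
\item If $A$ is a critical set of diameter $\delta$ and $f=d(-,A)$, there is a $c>0$ such that, for all small $\eps>0$, some finite pair $(X,g)\approx_{\eps,\eps}(M,f)$ admits no $c\sqrt{\eps}$-interleaving between $H_*\Rips(X^\bullet)$ and $H_*\Rips(M^\bullet)$.
\end{enumerate}
\end{theorem}

On Riemannian manifolds the positive half extends past the injectivity radius. Call a compact set $A$ of diameter $\delta$ \emph{held} if, for every $a\in A$, the origin of $T_aM$ lies in the convex hull of the initial directions of the minimizing geodesics of length $\delta$ from $a$ to points of $A$. Below the injectivity radius, held sets and critical sets are the same.

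\begin{theorem}[Latschev's theorem at large scales]\label{thm:latschev}
Let $M$ be a closed connected Riemannian manifold with no held set of diameter $\delta$. Then the conclusion of Theorem \ref{thm:dichotomy}(1) holds. In particular, $\Rips(X)\simeq\Rips(M)$ for every metric space $X$ sufficiently close to $M$, and $\Rips(M)$ has the homotopy type of a finite complex.
\end{theorem}

One might expect the excluded scales to be rare, as critical values usually are. They are not. Write $\zeta_n=\arccos(-\frac1{n+1})$. The Rips complex of the round sphere $S^n$ first changes its homotopy type at this scale.

\begin{theorem}[Spheres]\label{thm:spheres}
Let $n\geq2$.
\begin{enumerate}
\item There is a $\zeta_n'>\zeta_n$ such that the round $S^n$ has no held set with diameter in $(0,\zeta_n)\cup(\zeta_n,\zeta_n')$. Theorem \ref{thm:latschev} applies at these scales.
\item There is a $\delta_0<\pi$ such that every $\delta\in(\delta_0,\pi)$ is the diameter of a jammed set in the round $S^2$, and of a critical set in the round $S^n$.
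\item There are Riemannian metrics on $S^n$, arbitrarily $C^\infty$-close to the round one, such that for all $\delta$ in a non-empty open interval there are arbitrarily dense finite subsets $X\subset S^n$ with $\Rips(X)\not\simeq\Rips(S^n)$.
\end{enumerate}
\end{theorem}

So the question of \cite{ACJS18} has a negative answer in general, and a positive one away from the diameters of held sets.

Let us compare these results with earlier critical point theories. Finite held subsets of spheres are Katz's \emph{pointwise extremal} sets \cite{Kat89,KMW23}, and the condition at each point is that of Grove and Shiohama \cite{GS77}. Gori\v{c}an and Virk \cite{GV23} relate changes in low-degree Rips homology to local minima of the distance. Zaremsky \cite{Zar22} gives link criteria, in terms of centers, for inclusions of Rips complexes to be equivalences. M\'emoli and Wang \cite{MW26} prove that $\Rips[r](M)\to\Rips[r'](M)$ is an equivalence if $[r,r')$ contains no stationary value of the diameter on any power of $M$. They also show that these values form a set of Hausdorff dimension zero on a closed Riemannian manifold, and a countable set on a round sphere. Their theorem is a sufficient condition and concerns $M$ alone. Theorem \ref{thm:spheres} shows that perturbations of $M$ are governed by a different set of scales. The reason is that the diameter of a jammed set may well decrease when all its points move at once.

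Our criteria are exact for stability with respect to all functions $f$. For one particular $f$, such as a constant, they are only sufficient. In the small-scale range of \cite{OW26}, the explicit constants given there are better than ours, and compactness is not needed there.

Finally, we describe the proofs. As in \cite{Maj,KMT,OW26,Kom26}, we map the barycentric subdivision of a Rips complex to a Rips complex of smaller scale by choosing a center for each simplex. The difficulty is that centers of nested simplices must be adjacent. In those articles this comes from convexity or is assumed. We obtain it from the triangle inequality, by choosing the center of a face so close to that face that the slack of every larger simplex absorbs the error (Section \ref{sec:centers}). Letting errors grow with the dimension is familiar from controlled topology \cite{Pet90}. For the converse, a set with no nearby center lets us plant any number of long-lived cycles in an arbitrarily small perturbation (Section \ref{sec:instability}). Section \ref{sec:criteria} combines the two arguments. In Section \ref{sec:full} we treat all degrees at once by replacing the dimension of a simplex with a bounded rank. Section \ref{sec:spheres} deals with spheres.

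\section{Background}

\subsection{Function-Rips complexes and interleavings}

\begin{notation}
The simplices of $\Rips(X)$ are the non-empty finite subsets of $X$ of diameter less than $\delta$. We identify complexes with their realizations. The space $\R^N$ carries the maximum norm and the product order, and $u+\theta$ means $u+(\theta,\dots,\theta)$. A \emph{pair} $(X,g)$ is a metric space with an arbitrary function $g\colon X\to\R^N$. We put $X^u=\{x\mid g(x)\leq u\}$, and $\Rips(X^\bullet)$ is the functor $u\mapsto\Rips(X^u)$. The modulus of continuity of $f$ is $\omega_f(h)=\sup\{|f(x)-f(y)|\mid d(x,y)\leq h\}$.
\end{notation}

\begin{recollection}
A \emph{correspondence} $(X,g)\approx_{\emet,\efun}(M,f)$ is a set $V\subset X\times M$ whose projections $q\colon V\to X$ and $p\colon V\to M$ are onto and satisfy
\[
|d(qv,qw)-d(pv,pw)|\leq\emet,\qquad |g(qv)-f(pv)|\leq\efun\qquad(v,w\in V).
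\]
\end{recollection}

\begin{recollection}
The \emph{persistent homotopy category} is obtained from the category of functors $\R^N\to\mathbf{Top}$ by inverting the objectwise weak equivalences; see \cite[Section 2]{OW26}. Two maps agree in it if they are homotopic through natural transformations. We write $s$ for all shift morphisms $F^\bullet\to F^{\bullet+\theta}$. An \emph{interleaving} $F^\bullet\simeq_\theta G^\bullet$ consists of morphisms $F^\bullet\to G^{\bullet+\theta}$ and $G^\bullet\to F^{\bullet+\theta}$ in this category whose two composites equal $s$. Interleavings compose, with parameters adding, and induce interleavings on homology. For $N=0$, an interleaving of complexes is a homotopy equivalence.

An assignment is \emph{continuous at} $(M,f)$ if for each $\theta>0$ there is an $\eps>0$ such that its values at $(X,g)$ and $(M,f)$ are $\theta$-interleaved whenever $(X,g)\approx_{\eps,\eps}(M,f)$.
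\end{recollection}

\begin{recollection}\label{rec:postnikov}
We fix a functorial Postnikov truncation $P_k$, and let $P_\infty$ be the identity. The functor $P_k$ preserves weak equivalences, so it acts on the persistent homotopy category. It turns the inclusion of the $(k+1)$-skeleton of a complex into a weak equivalence. There are natural isomorphisms $H_jP_k\cong H_j$ for $j\leq k$.
\end{recollection}

\subsection{Centers}

We fix $\delta>0$. The number $\ecc_A(z)$ is $1$-Lipschitz in $z$, and in $A$ for the Hausdorff distance $d_H$. All subsets of which we take centers are non-empty.

\begin{definition}
A metric space is \emph{$(n,e,h)$-centered} if each subset $\sigma$ with at most $n$ points and $\diam\sigma<\delta+e$ has an $e$-center $z$ with $d(z,\sigma)\leq h$.
\end{definition}

The center has to be close to only one point of $\sigma$. The condition becomes weaker when $n$ or $e$ decreases, or when $h$ increases.

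\section{From centers to interleavings}\label{sec:centers}

In this section $M$ is any metric space and $0<\eps<\delta$. We prove the following estimate.

\begin{theorem}\label{thm:upper}
Let $0=h_1\leq h_2\leq\dots\leq h_{k+2}$, and suppose that $M$ is $(j,\eps+h_{j-1},h_j)$-centered for $2\leq j\leq k+2$. Then each correspondence $(X,g)\approx_{\eps,\efun}(M,f)$ with $\omega_f(h_{k+2})<\infty$ yields an interleaving
\[
P_k\Rips(X^\bullet)\simeq_{\omega_f(h_{k+2})+\efun}P_k\Rips(M^\bullet).
\]
\end{theorem}

\subsection{Center systems}

\begin{definition}\label{def:system}
Let $0\leq k\leq\infty$. An \emph{$(\eps,h)$-center system of order $k$} assigns to each simplex $\sigma$ of the $(k+1)$-skeleton of $\Rips[\delta+\eps](M)$ a point $z_\sigma\in M$ such that
\begin{enumerate}
\item[(a)] $d(z_\sigma,\sigma)\leq h$;
\item[(b)] $d(z_\sigma,x)<\delta-\eps$ for all $x\in\sigma$;
\item[(c)] $d(z_\tau,z_\sigma)<\delta-\eps$ for all faces $\tau\subset\sigma$.
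\end{enumerate}
\end{definition}

This is a variant of the pseudo-barycenter maps of \cite{OW26}. Those must stay close to a prescribed vertex, while (a) allows any vertex of $\sigma$.

\begin{proposition}\label{prop:system}
Suppose that $M$ has an $(\eps,h)$-center system of order $k$, and let $\theta=\omega_f(h)<\infty$. Then each correspondence $(X,g)\approx_{\eps,\efun}(M,f)$ yields an interleaving
\[
P_k\Rips(X^\bullet)\simeq_{\theta+\efun}P_k\Rips(M^\bullet).
\]
Moreover, $P_k\Rips[\delta-\eps](M)\to P_k\Rips[t](M)$ is a weak equivalence whenever $|t-\delta|\leq\eps$.
\end{proposition}

\begin{proof}
Let $V$ be the correspondence. Let $F_-$, $F_M$ and $F_+$ be the flag complexes on $V$ in which $v$ and $w$ are adjacent if $d(pv,pw)$ is less than $\delta-\eps$, $\delta$ and $\delta+\eps$, respectively. Let $F_X$ be the flag complex defined by $d(qv,qw)<\delta$. Both $F_M$ and $F_X$ lie between $F_-$ and $F_+$. We filter all four complexes by $f\circ p$.

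The map $p\colon F_M^u\to\Rips(M^u)$ is onto on vertices, and a finite set is a simplex exactly when its image is. Any section is therefore a homotopy inverse, by contiguity. The same holds for $q$ if $F_X$ is filtered by $g\circ q$, and the two filtrations of $F_X$ are $\efun$-interleaved by inclusions. It remains to construct a $\theta$-interleaving of $P_kF_X^\bullet$ and $P_kF_M^\bullet$.

For each simplex $\sigma$ of the $(k+1)$-skeleton of $F_+$, choose $\tilde z_\sigma\in V$ over $z_{p(\sigma)}$. Let $F$ be any flag complex with $F_-\subset F\subset F_+$. Write $i_F\colon F_-\to F$ for the inclusion, and $\iota_F\colon F'\to F$ for the inclusion of the $(k+1)$-skeleton. By (c), the rule $\sigma\mapsto\tilde z_\sigma$ is a simplicial map from the barycentric subdivision of $F'$ to $F_-$. By (a), it raises the filtration by at most $\theta$. We obtain a natural map
\[
Z_F\colon (F')^\bullet\to F_-^{\bullet+\theta}.
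\]

We use the standard triangulation of $F'\times[0,1]$ with $F'$ at one end and its subdivision at the other (see \cite[proof of Proposition 2.21]{Hat02} or \cite[Lemma 4.1]{Kom26}). Its simplices are the faces of the sets $\tau\cup\{\sigma_0,\dots,\sigma_j\}$, where $\tau\subset\sigma_0\subsetneq\dots\subsetneq\sigma_j$ are simplices of $F'$. Send such a set to $\tau\cup\{\tilde z_{\sigma_0},\dots,\tilde z_{\sigma_j}\}$. By (b) and (c), any two points of the image lie in $\tau$ or are adjacent in $F_-$. Since $F$ is a flag complex, the image is a simplex of $F$. This defines a homotopy from $s\circ\iota_F$ to $i_F\circ Z_F$ through natural maps $(F')^\bullet\to F^{\bullet+\theta}$.

Now apply $P_k$, which inverts $\iota_F$, and put
\[
r_F=Z_F\circ\iota_F^{-1}\colon P_kF^\bullet\to P_kF_-^{\bullet+\theta}.
\]
The homotopy gives $i_F\circ r_F=s$. For $F=F_-$ this says that $r_{F_-}=s$. Since $Z_F$ restricts to $Z_{F_-}$, we also have $r_F\circ i_F=r_{F_-}=s$. For two such complexes $F$ and $G$, it follows that
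\[
(i_F\circ r_G)\circ(i_G\circ r_F)=i_F\circ s\circ r_F=s,
\]
and likewise with $F$ and $G$ exchanged. Taking $F=F_X$ and $G=F_M$ gives the interleaving. For the last assertion take $N=0$, $V=M$ and $F=\Rips[t](M)$. Then $r_F$ is inverse to $i_F$.
\end{proof}

\subsection{The ranking trick}

Condition (c) couples the choices made for different simplices. The next lemma decouples them.

\begin{lemma}\label{lem:rank}
Let $0=h_0\leq h_1\leq\dots\leq h_J$. Suppose that each simplex $\sigma$ of the $(k+1)$-skeleton of $\Rips[\delta+\eps](M)$ is given a rank $j(\sigma)\in\{1,\dots,J\}$, non-decreasing under inclusion, and a point $z_\sigma$, such that
\begin{enumerate}
\item $z_\sigma$ is an $(\eps+h_{j(\sigma)-1})$-center of $\sigma$ with $d(z_\sigma,\sigma)\leq h_{j(\sigma)}$;
\item $d(z_\tau,z_\sigma)<\delta-\eps$ whenever $\tau\subset\sigma$ have the same rank.
\end{enumerate}
Then the points $z_\sigma$ form an $(\eps,h_J)$-center system of order $k$.
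\end{lemma}

\begin{proof}
Only (c) needs checking, for $\tau\subset\sigma$ with $j(\tau)<j(\sigma)=j$. Choose $x\in\tau$ with $d(z_\tau,x)\leq h_{j(\tau)}\leq h_{j-1}$. As $x\in\sigma$, we get
\[
d(z_\tau,z_\sigma)\leq d(z_\tau,x)+d(x,z_\sigma)<h_{j-1}+(\delta-\eps-h_{j-1})=\delta-\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let the rank of a simplex be its number of points. A single point is its own $\eps$-center, and the hypothesis provides the centers for $2\leq j\leq k+2$. Nested simplices of equal rank coincide. Apply Lemma \ref{lem:rank} and Proposition \ref{prop:system}.
\end{proof}

\section{From missing centers to instability}\label{sec:instability}

From now on $M$ is compact, and $b=6+3\diam(M)/\delta$. The following is the counterpart of Theorem \ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $0<\eps<\delta$ and $h>0$. Let $A\subset M$ be compact, let $f=d(-,A)$, and let $\sigma\subset A$ have $n$ points and diameter less than $\delta+\eps$. Suppose that no $z$ with $f(z)\leq h$ is an $\eps$-center of $\sigma$. Then there is a finite pair $(X,g)\approx_{b\eps,\eps}(M,f)$ such that $H_{n-1}\Rips(X^\bullet)$ and $H_{n-1}\Rips(M^\bullet)$ are not $\frac h4$-interleaved.
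\end{theorem}

We use the well-known fact that a cross-polytope with a maximal face carries homology; see for example \cite{Kah09}.

\begin{construction}\label{con:gadget}
Write $\sigma=\{x_1,\dots,x_n\}$. Since $x_i$ is not an $\eps$-center, there is a $y_i\in\sigma$ with $d(x_i,y_i)\geq\delta-\eps$. Fix a finite $\eps$-dense set $Y\subset M$ and an integer $m>2^{|Y|}$. Let
\[
W=Y\sqcup O_1\sqcup\dots\sqcup O_m,\qquad O_l=\{x_1^l,y_1^l,\dots,x_n^l,y_n^l\},
\]
where each $O_l$ consists of $2n$ new points. Define $\pi\colon W\to M$ as the inclusion on $Y$, with $\pi(x_i^l)=x_i$ and $\pi(y_i^l)=y_i$.

Call a two-point set \emph{short} if it lies in one $O_l$ and is not of the form $\{x_i^l,y_i^l\}$. Call it \emph{long} otherwise. For $v\neq w$ put
\[
d_W(v,w)=\frac{\delta}{\delta+3\eps}\bigl(d(\pi v,\pi w)+c(v,w)\bigr),\qquad
c(v,w)=\begin{cases}2\eps&\text{if $\{v,w\}$ is short,}\\4\eps&\text{if $\{v,w\}$ is long.}\end{cases}
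\]
This is a metric, because any value of $c$ is at most the sum of any two. We filter $W$ by $f\circ\pi$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $|d_W(v,w)-d(\pi v,\pi w)|\leq(b-2)\eps$. So $\{(v,x)\mid d(\pi v,x)\leq\eps\}$ is a correspondence $(W,f\circ\pi)\approx_{b\eps,\eps}(M,f)$. Similarly $(Y,f|_Y)\approx_{b\eps,\eps}(M,f)$, where $Y$ has the metric of $M$. We show that one of these two pairs has the required property.

A short set $\{v,w\}$ is an edge of $\Rips(W)$ if and only if $d(\pi v,\pi w)<\delta+\eps$, which always holds. A long set is an edge if and only if $d(\pi v,\pi w)<\delta-\eps$. Hence $O_l$ spans the boundary of an $n$-dimensional cross-polytope, with opposite vertices $x_i^l$ and $y_i^l$. Let $o_l$ be its fundamental $(n-1)$-cycle. It lies in $\Rips(W^0)$.

The simplex $\sigma_l=\{x_1^l,\dots,x_n^l\}$ is maximal in $\Rips(W^h)$. Indeed, no other point of $O_l$ is adjacent to all its vertices. If a point $v\in W^h\setminus O_l$ were, then $\pi v$ would be an $\eps$-center of $\sigma$ with $f(\pi v)\leq h$. So every boundary in $\Rips(W^h)$ has coefficient zero on $\sigma_l$. The coefficient of $o_{l'}$ on $\sigma_l$ is $\pm1$ if $l'=l$, and zero otherwise. Therefore the map
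\begin{equation}\label{eq:rank}
H_{n-1}\Rips(W^0)\to H_{n-1}\Rips(W^h)
\end{equation}
has rank at least $m$.

If the modules of $W$ and $Y$ were both $\frac h4$-interleaved with that of $M$, they would be $\frac h2$-interleaved with each other. Then \eqref{eq:rank} would factor through $H_{n-1}\Rips(Y^{h/2})$, whose dimension is at most $2^{|Y|}<m$. This is a contradiction.
\end{proof}

\section{The continuity and Lipschitz criteria}\label{sec:criteria}

\subsection{Proofs of the criteria}

\begin{lemma}\label{lem:compactness}
Suppose that $M$ has no jammed set of diameter $\delta$ with at most $n$ points. Then for every $h>0$ there is an $e>0$ such that $M$ is $(n,e,h)$-centered.
\end{lemma}

\begin{proof}
Otherwise there are sets $\sigma_i$ with at most $n$ points and $\diam\sigma_i<\delta+\frac1i$ that have no $\frac1i$-center within distance $h$. A subsequence converges to a set $A$ with at most $n$ points and $\diam A\leq\delta$. If $d(z,A)<h$, then $\ecc_{\sigma_i}(z)\geq\delta-\frac1i$ for large $i$ in the subsequence, and so $\ecc_A(z)\geq\delta$. Thus $A$ has diameter $\delta$ and is jammed.
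\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Suppose that no jammed set of diameter $\delta$ has at most $k+2$ points, and let $h>0$. Put $h_{k+2}=h$. For $j=k+2,\dots,2$ in turn, choose $e_j\in(0,\delta)$ such that $M$ is $(k+2,e_j,h_j)$-centered, and put $h_{j-1}=\min\{h_j,e_j/2\}$ if $j\geq3$. Put $h_1=0$. For $\eps\leq\frac12\min_je_j$ we have $\eps+h_{j-1}\leq e_j$, so Theorem \ref{thm:upper} applies. An $(\eps,\eps)$-correspondence thus yields an $(\omega_f(h)+\eps)$-interleaving. Since $f$ is uniformly continuous, this proves (2) for $k$.

By Recollection \ref{rec:postnikov}, (2) implies (3). Finally, let $A$ be a jammed set of diameter $\delta$ with $n$ points. Choose $h>0$ such that $\ecc_A(z)\geq\delta$ whenever $d(z,A)\leq h$. Theorem \ref{thm:lower} applies to $\sigma=A$ with this $h$ and every $\eps\in(0,\delta)$. So (3) fails in degree $n-1$.
\end{proof}

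\begin{proof}[Proof of Theorem \ref{thm:lipschitz}]
Assume (1), and let $C$ be the constant for $n=k+2$. If $\emet=0$, the correspondence is an isometry and the filtrations are $\efun$-interleaved by inclusions. For small $\eps=\emet>0$, apply Theorem \ref{thm:upper} with $h_1=0$ and $h_j=C(\eps+h_{j-1})$. Then $h_{k+2}=(C+\dots+C^{k+1})\eps$, which gives (2). Again (2) implies (3).

Assume (3), and choose $K$ and $\eps_0$ that work in all degrees below $n$. Let $0<e<\min\{\delta,\eps_0/b\}$ and $h=4(Kb+1)e$. Let $\sigma$ have at most $n$ points and diameter less than $\delta+e$, and put $f=d(-,\sigma)$. By (3), every finite pair $(X,g)\approx_{be,e}(M,f)$ gives $\frac h4$-interleaved modules in degree $|\sigma|-1$. By Theorem \ref{thm:lower}, $\sigma$ must have an $e$-center within distance $h$. This is (1), with $C=4(Kb+1)$.
\end{proof}

\subsection{Consequences and examples}

The least diameter of a jammed set acts as a feature size for reconstruction from a single Rips complex.

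\begin{corollary}
Suppose that $M$ has no jammed set with at most $k+2$ points and diameter in $(0,\delta]$. If $X$ is sufficiently close to $M$, then $H^j(\Rips(X))$ is isomorphic to the \v{C}ech cohomology $\check H^j(M)$ for all $j\leq k$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:continuity} with $N=0$, we may replace $X$ by $M$. The proof of that theorem produces a center system of order $k$ at each scale $t\in(0,\delta]$. By the last part of Proposition \ref{prop:system} and the compactness of $[t,\delta]$, all maps $P_k\Rips[t](M)\to P_k\Rips(M)$ are weak equivalences. Finally, for compact $M$ the colimit of $H^j(\Rips[t](M))$ as $t\to0$ is $\check H^j(M)$ \cite{Hau95}.
\end{proof}

\begin{example}
In a finite metric space, any two points at distance $\delta$ form a jammed set. So continuity holds exactly when $\delta$ is not one of the distances.
\end{example}

\begin{example}
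Let $M$ be geodesic, and suppose that each closed ball of radius $\delta$ contains all geodesics between its points. This is a convexity radius assumption as in \cite{CGOS11}, with no curvature bound. Given a finite set $A$ of diameter $\delta$, start at a point of $A$ and take one short step towards each other point of $A$ in turn. By convexity we never leave the balls $\overline B_\delta(a)$, $a\in A$. The step towards $a$ makes the distance to $a$ less than $\delta$, and sufficiently short later steps preserve this. So $A$ is not jammed, and Theorem \ref{thm:continuity}(2) holds.
\end{example}

\section{Stability of the whole persistent homotopy type}\label{sec:full}

In this section we prove Theorems \ref{thm:dichotomy} and \ref{thm:latschev}. The number of points of a simplex is unbounded, so Lemma \ref{lem:rank} needs a different rank.

\subsection{A bounded rank}

\begin{definition}
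A non-empty compact set $A\subset M$ with $\diam A\leq\delta$ is \emph{loose} if there are $a\in A$, $C\geq1$ and $\nu>0$ with the following property. For $0<e\leq\nu$, each finite set $\sigma$ with $d_H(\sigma,A)<\nu$ and $\diam\sigma<\delta+e$ has an $e$-center $z$ with $d(z,\sigma)\leq Ce$ and $d(z,a)<\delta/4$.
\end{definition}

\begin{proposition}\label{prop:loose}
If all non-empty compact subsets of $M$ of diameter at most $\delta$ are loose, then the conclusion of Theorem \ref{thm:dichotomy}(1) holds.
\end{proposition}

\begin{proof}
The non-empty compact subsets of $M$ form a compact space under $d_H$, on which the diameter is continuous. So there are finitely many loose sets $A_i$, with data $a_i,C_i,\nu_i$, such that the open $d_H$-balls of radius $\nu_i/2$ about the $A_i$ cover $\{\diam\leq\delta\}$. By compactness, they also cover $\{\diam\leq\delta+e_0\}$ for some $0<e_0\leq\min_i\nu_i$. Put $C=\max_iC_i$.

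Partition $M$ into finitely many cells of diameter less than $e_0/2$, say $J$ of them. The \emph{type} of a finite set is the collection of cells that it meets, and its rank is the number of these cells. Sets of the same type are at Hausdorff distance less than $e_0/2$. For each type that occurs among the simplices of $\Rips[\delta+e_0](M)$, we can therefore fix an index $i$ such that $d_H(\sigma,A_i)<\nu_i$ for all $\sigma$ of that type.

Let $K=C+\dots+C^J$ and $\eps_0=\min\{e_0/(K+1),\delta/2\}$. For $0<\eps\leq\eps_0$ put $h_0=0$ and $h_j=C(\eps+h_{j-1})$. Then $h_J=K\eps$, and $\eps+h_{j-1}\leq e_0$ for $j\leq J$. Given a simplex $\sigma$ of $\Rips[\delta+\eps](M)$ of rank $j$, let $i$ be the index of its type. Let $z_\sigma$ be the center provided by the looseness of $A_i$ for $e=\eps+h_{j-1}$.

Nested simplices of equal rank have equal type. Their centers lie within $\delta/4$ of the same point $a_i$, so they are less than $\delta/2\leq\delta-\eps$ apart. Lemma \ref{lem:rank} gives an $(\eps,K\eps)$-center system of order $\infty$, and Proposition \ref{prop:system} applies with $\eps=\emet$. The case $\emet=0$ is trivial as before.
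\end{proof}

\subsection{Semiconvex spaces}

\begin{definition}\label{def:semiconvex}
$M$ is \emph{semiconvex at scale $\delta$} if there are $\rho>0$ and $\Lambda\geq1$ with the following property. For $x,x'\in M$ with $d(x,x')<\rho$ and $t\in[0,1]$, there is an $x_t\in M$ with $d(x,x_t)\leq\Lambda t\,d(x,x')$ such that
\[
d(x_t,y)\leq(1-t)\,d(x,y)+t\,d(x',y)+\Lambda t\,d(x,x')^2
\]
for all $y\in M$ with $|d(x,y)-\delta|\leq\rho$.
\end{definition}

\begin{lemma}[Appendix \ref{app}]\label{lem:examples}
The following compact spaces are semiconvex at scale $\delta$.
\begin{enumerate}
\item Closed Riemannian manifolds of injectivity radius greater than $\delta$.
\item Spaces whose closed balls of some fixed radius $R>\delta$ are $\mathrm{CAT}(\kappa)$, provided $\delta<\pi/\sqrt\kappa$ in case $\kappa>0$.
\item Subsets of Euclidean space of positive reach with the Euclidean metric, for every $\delta$.
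\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:alternative}
Let $M$ be semiconvex at scale $\delta$, and let $A$ be non-empty and compact with $\diam A\leq\delta$. Then $A$ is critical of diameter $\delta$ if and only if
\begin{equation}\label{eq:quadratic}
\ecc_A(x')\geq\delta-\Lambda\,d(a,x')^2\qquad\text{for all $a\in A$ and $x'\in M$ with $d(a,x')<\rho$.}
\end{equation}
If this fails, then $A$ is loose.
\end{lemma}

\begin{proof}
If \eqref{eq:quadratic} holds, then $A$ has diameter $\delta$ and is critical. Otherwise there are $a\in A$, $x'\in M$ and $\gamma>0$ with $d(a,x')<\rho$ and $\ecc_A(x')+\Lambda d(a,x')^2<\delta-\gamma$. For small $\nu\leq\rho$, each compact $B$ with $d_H(B,A)<\nu$ contains a point $x$ with
\[
d(x,a)<\nu,\qquad d(x,x')<\rho,\qquad \ecc_B(x')+\Lambda d(x,x')^2<\delta-\gamma .
\]
Let $0<e\leq\nu$ and $\diam B<\delta+e$. Put $t=2e/\gamma$ and $C=\max\{1,2\Lambda\rho/\gamma\}$. Shrinking $\nu$, we may assume that $2\nu\leq\gamma$ and $(C+1)\nu<\min\{\rho,\delta/4\}$. Then $t\leq1$, $d(x,x_t)\leq Ce$ and $d(x_t,a)<\delta/4$.

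Let $y\in B$. If $d(x,y)<\delta-\rho$, then $d(x_t,y)<\delta-\rho+Ce<\delta-e$. Otherwise semiconvexity gives
\[
d(x_t,y)<(1-t)(\delta+e)+t(\delta-\gamma)\leq\delta+e-t\gamma=\delta-e .
\]
So $\ecc_B(x_t)<\delta-e$, and $A$ is loose. Taking $B=A$ and $x=a$, we obtain points $x_t$ tending to $a$ with $\ecc_A(x_t)<\delta-d(a,x_t)/C$. Hence $A$ is not critical of diameter $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Part (1) follows from Lemma \ref{lem:alternative} and Proposition \ref{prop:loose}. For (2), let $\eps<\delta$ be so small that $h=\sqrt{\eps/(2\Lambda)}<\rho$. Let $\sigma$ be a finite $\frac\eps2$-dense subset of $A$. If $d(z,A)\leq h$, then \eqref{eq:quadratic} gives
\[
\ecc_\sigma(z)\geq\ecc_A(z)-\tfrac\eps2\geq\delta-\eps .
\]
Theorem \ref{thm:lower} provides a finite pair $(X,g)\approx_{b\eps,\eps}(M,f)$ that admits no $\frac h4$-interleaving in homology. Replacing $\eps$ by $\eps/b$ proves the claim.
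\end{proof}

\subsection{Riemannian manifolds}

\begin{proof}[Proof of Theorem \ref{thm:latschev}]
We show that each non-empty compact $A$ with $\diam A\leq\delta$ is loose. For $a\in A$, let $D_a\subset T_aM$ be the compact set of initial unit directions of minimizing geodesics of length $\delta$ from $a$ to $A$. By assumption there is an $a$ such that $0$ is not in the convex hull of $D_a$, which may be empty. So there are a smooth unit vector field $\xi$ near $a$ and a $\mu\in(0,1)$ with $\langle\xi(a),v\rangle>\mu$ for all $v\in D_a$.

Limits of minimizing geodesics are minimizing. Hence there is a $\rho\in(0,\delta/4)$ such that $\langle\xi(x),v\rangle>\mu$ whenever $v$ is the initial unit direction of a minimizing geodesic from $x$ to $y$ with
\[
d(x,a)<\rho,\qquad d(y,A)<\rho,\qquad d(x,y)>\delta-\rho .
\]
Let $x(t)$ be an integral curve of $\xi$ in the $\rho$-ball about $a$, and let $d(y,A)<\rho$. By the first variation formula, $d(x(t),y)$ decreases at rate at least $\mu$ as long as it exceeds $\delta-\rho$. Thus
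\[
d(x(t),y)\leq\max\{\delta-\rho,\ d(x(0),y)-\mu t\}.
\]
Put $C=2/\mu$ and choose $\nu$ with $(C+1)\nu<\rho$. Let $e\leq\nu$, $d_H(\sigma,A)<\nu$ and $\diam\sigma<\delta+e$. Choose $x(0)\in\sigma$ within $\nu$ of $a$. Then $x(Ce)$ is an $e$-center of $\sigma$ with the required properties.

Now Proposition \ref{prop:loose} applies. The homotopy equivalence is the case $N=0$, and finiteness follows by taking $X$ finite.
\end{proof}

\begin{remark}\label{rem:held}
Let $\delta$ be less than the injectivity radius, and let $A$ have diameter $\delta$. If $D_a\neq\emptyset$, then near $a$ the function $\ecc_A$ is the maximum of a compact family of smooth functions. Therefore
\[
\ecc_A(\exp_a\xi)=\delta-\min_{v\in D_a}\langle\xi,v\rangle+o(|\xi|).
\]
So $A$ is critical if and only if it is held.
\end{remark}

\begin{example}
A held subset of the unit circle of diameter $\delta<\pi$ is invariant under rotation by $\delta$. Its orbits are not dense, so they are regular polygons of diameter $\delta$. This forces $\delta=2\pi j/(2j+1)$ for some $j$. Theorem \ref{thm:latschev} applies at all other scales below $\pi$. At these scales it extends the sampling result of \cite{AA17} to Gromov-Hausdorff noise and filtration functions.
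\end{example}

\section{The case of spheres}\label{sec:spheres}

We prove the three parts of Theorem \ref{thm:spheres} in turn. We shall use twice that, for the vertex set $\Delta$ of a regular simplex inscribed in $S^n$,
\begin{equation}\label{eq:simplex}
\ecc_\Delta(z)>\zeta_n\qquad\text{for all }z\in S^n\setminus\Delta .
\end{equation}
Indeed, the inequalities $\langle z,a\rangle\geq-\frac1{n+1}$, $a\in\Delta$, define the convex hull of $\Delta$, which meets $S^n$ only in $\Delta$.

\subsection{Stability on both sides of the first critical scale}

The argument is in the spirit of the separation estimates in \cite{Kat89,MW26}.

\begin{proof}[Proof of Theorem \ref{thm:spheres}(1)]
Let $A\subset S^n$ be held, with diameter $\delta\in(0,\pi)$, and put $c=-\cos\delta$. Then $\langle x,y\rangle\geq-c$ on $A$. Let $a\in A$. By Carath\'eodory's theorem, $-ca$ is a convex combination $\sum_{i=0}^n\lambda_ia_i$ of points $a_i\in A$ with $\langle a,a_i\rangle=-c$. For each $x\in A$ this gives
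\begin{equation}\label{eq:balance}
\sum_{i=0}^n\lambda_i\bigl(\langle x,a_i\rangle+c\bigr)=c\bigl(1-\langle x,a\rangle\bigr),
\end{equation}
and all terms on the left are non-negative. For $x=a_j$ we obtain
\[
\sum_{i\neq j}\lambda_i\bigl(\langle a_j,a_i\rangle+c\bigr)=(c-\lambda_j)(1+c).
\]
So $\lambda_j\leq c$ for all $j$. Hence $c\geq\frac1{n+1}$, that is, $\delta\geq\zeta_n$.

Now let $c$ be close to $\frac1{n+1}$. Since $1-nc\leq\lambda_j\leq c$, all $\lambda_j$ are close to $\frac1{n+1}$. By the last identity, all $\langle a_i,a_j\rangle$ with $i\neq j$ are close to $-\frac1{n+1}$. So $\{a,a_0,\dots,a_n\}$ is close to a regular simplex, uniformly in $A$ and $a$. By \eqref{eq:simplex}, every point of $A$ is close to one of these $n+2$ points.

Moreover, there is a $\kappa>0$, depending only on $n$, with $\sum_i\lambda_i|\langle y,a_i\rangle|\geq\kappa|y|$ for all $y\in\R^{n+1}$. As $\langle x,a_i\rangle+c=\langle x-a,a_i\rangle$, equation \eqref{eq:balance} gives $\kappa|x-a|\leq\frac c2|x-a|^2$. Since $a$ was arbitrary, distinct points of $A$ are at least $2\kappa$ apart. It follows that $A=\{a,a_0,\dots,a_n\}$. This holds for each $a\in A$, so $A$ is equilateral. Its Gram matrix is singular, which forces $c=\frac1{n+1}$.
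\end{proof}

\subsection{Jammed sets at all large scales}

Put $\eta=\pi-\delta$. We construct, for every small $\eta$, a finite graph $\Gamma\subset S^2$ with geodesic edges such that
\begin{enumerate}
\item[(i)] adjacent vertices are at distance $\eta$, and other distinct vertices are farther apart;
\item[(ii)] at each vertex, all angles between consecutive edges are less than $\pi$;
\item[(iii)] $\Gamma$ is bipartite, and the antipodal map preserves $\Gamma$ and exchanges the two colors.
\end{enumerate}
This suffices for Theorem \ref{thm:spheres}(2). Let $A$ be a color class, and note that $\ecc_A(z)=\pi-d(z,-A)$. By (i) and (iii), $A$ has diameter $\delta$. By (ii), every point near $a\in A$ is within distance $\eta$ of a neighbor of $a$, so $A$ is jammed. Also by (ii), $A$ is held in $S^2$, hence in $S^n$, where it is critical by Remark \ref{rem:held}.

The graph consists of long bridges meeting at junctions, an idea that goes back to B\"or\"oczky's sparse disk packings \cite{Bor64}. The work lies in closing it up for every small $\eta$.

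\begin{construction}[The frame]
For $\alpha,\beta\in(0,\frac\pi2)$ and $j\in\mathbb Z/6$, let $Q_j$ have longitude $j\pi/3$, and latitude $\alpha$ for even $j$ and $\beta$ for odd $j$. The \emph{frame} is the hexagonal prism formed by the arcs $Q_jQ_{j+1}$, their antipodal images, and the meridian arcs from $Q_j$ to $-Q_{j+3}$. The meridian arcs have length $\alpha+\beta$. The other arcs have length $\ell(\alpha,\beta)$, where
\[
\cos\ell=\tfrac34\cos(\alpha-\beta)-\tfrac14\cos(\alpha+\beta).
\]
In particular, $(\alpha,\beta)\mapsto(\alpha+\beta,\ell)$ is a local diffeomorphism where $\alpha\neq\beta$.

Let $\gamma(\alpha,\beta)$ be the angle at $Q_0$ between $Q_0Q_1$ and north. We have $\cot\gamma(\alpha,\alpha)=\sin\alpha/\sqrt3$. So we can fix $\alpha_0\neq\beta_0$ such that $\phi_0=\gamma(\alpha_0,\beta_0)$ and $\phi_0'=\gamma(\beta_0,\alpha_0)$ lie in $(\frac\pi3,\frac\pi2)$.
\end{construction}

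\begin{construction}[Junctions and ladders]
Let $\phi\in(\frac\pi3,\frac\pi2)$ and let $\eta$ be small. The \emph{junction} at $Q_j$ with parameter $\phi$ is the following hexagon. Take the two segments of length $\eta$ that the meridian of $Q_j$ bisects perpendicularly at distance $\eta\sin\phi$ north and south of $Q_j$. Join their eastern ends by two edges of length $\eta$ that bulge eastwards, and do the same on the western side. After rescaling by $1/\eta$, the junction converges as $\eta\to0$ to the convex plane hexagon with vertices
\[
(\pm\tfrac12,\pm\sin\phi),\qquad(\pm(\tfrac12+\cos\phi),0).
\]
Its angles $2\phi$ and $\pi-\phi$ are obtuse, and its diagonals are longer than $1$. The outer normals of its north-eastern and north-western sides make the angle $\phi$ with north.

A \emph{square} is a regular spherical quadrilateral of side $\eta$. Its angles exceed $\frac\pi2$. Let $w$ be the distance between the midpoints of opposite sides, so that $w\to0$ as $\eta\to 0$. Suppose that a geodesic of length $kw$, with $k$ a positive integer, joins the midpoints of two segments of length $\eta$ and is perpendicular to both. Then the segments are the end rungs of a \emph{ladder} of $k$ consecutive squares.
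\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:spheres}(2)]
Let $(\alpha,\beta,\phi,\phi')$ range over a small closed ball about $(\alpha_0,\beta_0,\phi_0,\phi_0')$. Place junctions at the $Q_j$, with parameter $\phi$ for even $j$ and $\phi'$ for odd $j$, and place their antipodal images at the $-Q_j$. Let $m$ be the midpoint of the north-eastern side at $Q_0$, and $m'$ that of the north-western side at $Q_1$. Let $\vartheta$ and $\vartheta'$ be the signed angles between the arc $mm'$ and the outer normals of these two sides. Put
\[
\Phi_\eta(\alpha,\beta,\phi,\phi')=\bigl(\alpha+\beta-\eta\sin\phi-\eta\sin\phi',\ d(m,m'),\ \vartheta,\ \vartheta'\bigr).
\]
The first coordinate is the length of the meridian arc between the facing sides of the junctions at $Q_0$ and $-Q_3$. With suitable sign conventions, the continuous maps $\Phi_\eta$ converge uniformly as $\eta\to0$ to
\[
\Phi_0=\bigl(\alpha+\beta,\ \ell(\alpha,\beta),\ \phi-\gamma(\alpha,\beta),\ \phi'-\gamma(\beta,\alpha)\bigr).
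\]
This map is an embedding if the ball is small enough. By invariance of the Brouwer degree, the image of $\Phi_\eta$ contains a fixed neighborhood of $(\alpha_0+\beta_0,\ell(\alpha_0,\beta_0),0,0)$ for all small $\eta$. So for all small $\eta$ we can choose the parameters such that
\[
\Phi_\eta=(kw,k'w,0,0)\qquad\text{with $k$ and $k'$ even integers.}
\]
The configuration is invariant under the antipodal map and under reflection in the meridians of the $Q_j$. We can therefore join the junctions by ladders along all arcs of the frame, using $k$ squares along meridians and $k'$ squares along the other arcs. This gives a centrally symmetric graph $\Gamma$.

\emph{Proof of (i).} The graph lies within $O(\eta)$ of the frame, whose arcs meet only at their ends and at positive angles. So two vertices at distance at most $2\eta$ lie in a common ladder, or within $O(\eta)$ of a common junction. After rescaling, the relevant bounded part of $\Gamma$ approaches a part of a plane model, uniformly in the parameters. The model is the plane hexagon with ladders of unit squares attached to alternate sides. It suffices to show that its non-adjacent vertices are more than $1$ apart.

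The vertices of the model are the points $v+iu$, where $v$ is a vertex of the hexagon, $u$ is the outer unit normal of the ladder side containing $v$, and $i\geq0$ is an integer. For two vertices with the same $v$ the claim is clear. For $v\neq v'$, convexity gives $\langle v-v',u\rangle\geq0\geq\langle v-v',u'\rangle$, and so
\[
|(v+iu)-(v'+i'u')|^2\geq|v-v'|^2+|iu-i'u'|^2 .
\]
The right side exceeds $1$ unless $v$ and $v'$ are adjacent and $iu=i'u'$. In that case the two vertices span a rung or a side of the hexagon. The local model also shows that $\Gamma$ is embedded.

\emph{Proof of (ii).} Every vertex has degree three. At an inner vertex of a ladder, two of the angles are angles of squares. At a vertex of a junction, one is an angle of a square and one is an angle of the hexagon. In both cases two angles lie in $(\frac\pi2,\pi)$, so the third is less than $\pi$.

\emph{Proof of (iii).} The graph is connected, and its faces have $4$, $6$, $6k'+6$ or $2k+2k'+4$ edges. So it is bipartite, and the antipodal map either preserves or exchanges the colors. Let $v$ be the western end of the northern side of the junction at $Q_0$. Walk east along the northern polar face to the corresponding vertex at $Q_3$, which takes $3(k'+1)$ edges. Go down the two western edges of that junction, then down the western rail of the meridian ladder, and then down the two western edges of the junction at $-Q_0$. The walk ends at $-v$ and has odd length $3k'+k+7$. So the colors are exchanged.
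\end{proof}

\subsection{Failure of Latschev's theorem on an interval of scales}

The mechanism is a family of equilateral simplices of varying size. Inscribed equilateral triangles play the same role for ellipses in \cite{AAR19}.

\begin{proof}[Proof of Theorem \ref{thm:spheres}(3)]
Let $\Delta\in(S^n)^{n+2}$ be a regular simplex, with geodesic edges. Since $n\geq2$, there is a smooth path of rotations $R_t$, $t\in[0,1]$, such that $R_0$ is the identity and the midpoint of some edge of $R_1\Delta$ lies on no edge of $\Delta$. Choose a smooth function $\psi\geq0$ that is positive at this midpoint and vanishes on the edges of $\Delta$. Multiply the round metric tensor by $(1+r\psi)^2$, and call the resulting distance $d_r$. As $\zeta_n<\pi$, the function $d_r(x,y)$ is smooth in $(r,x,y)$ for small $r$ and $d_0(x,y)$ near $\zeta_n$. Let $\ell_r(B)$ be the vector of the $\binom{n+2}2$ pairwise $d_r$-distances in a tuple $B$.

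The Gram matrix of $\Delta$ has kernel spanned by $(1,\dots,1)$. Near it, the Gram matrices of tuples in $S^n$ are exactly the singular symmetric matrices with unit diagonal. They form a smooth hypersurface in the space of symmetric matrices with unit diagonal, with tangent space $\sum_{i<j}\dot G_{ij}=0$. A tuple can be recovered smoothly from its Gram matrix. So there is a submanifold $\Sigma\ni\Delta$ of tuples such that $d\ell_0$ maps $T_\Delta\Sigma$ isomorphically onto the hyperplane $\sum_{i<j}\dot\ell_{ij}=0$.

This hyperplane is transverse to the diagonal. By the implicit function theorem, the equation
\[
\ell_r(R_tB)=(\lambda,\dots,\lambda)
\]
has a solution $(B,\lambda)\in\Sigma\times\R$ near $(\Delta,\zeta_n)$ that depends smoothly on $t\in[0,1]$ and small $r$. Sum the coordinates and differentiate at $r=0$. The term involving $\partial_rB$ vanishes, and we obtain
\[
\binom{n+2}2\,\partial_r\lambda(t,0)=\sum_{E\text{ edge of }R_t\Delta}\int_E\psi .
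\]
This is zero for $t=0$ and positive for $t=1$. So for small $r>0$ the interval $I=(\lambda(0,r),\lambda(1,r))$ is non-empty. Each $\lambda\in I$ is the side length of one of the $d_r$-equilateral sets $A=R_tB$.

At each vertex of a regular simplex, the directions to the other vertices positively span the tangent space. This property persists for small $r$. Together with \eqref{eq:simplex}, it yields a $c>0$ such that, for small $r$ and all these sets $A$,
\begin{equation}\label{eq:sharp}
\ecc_A(z)\geq\lambda+c\,d_r(z,A)\qquad\text{for all }z\in S^n .
\end{equation}
We fix such an $r>0$ and use the metric $d_r$ from now on.

Let $\delta\in I$ and let $\eps>0$ be small. Choose $A$ with $\delta-c\eps/2<\lambda<\delta$, and a finite $\eps$-dense set $Y$ at distance at least $\eps/2$ from $A$. By \eqref{eq:sharp}, $A$ is a maximal simplex of $\Rips(Y\cup A)$. In the following alternating sum of Euler characteristics, only the simplices containing all of $A$ survive. Hence
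\[
\sum_{A'\subset A}(-1)^{|A\setminus A'|}\,\chi\bigl(\Rips(Y\cup A')\bigr)=(-1)^{n+1}\neq0 .
\]
So the complexes $\Rips(Y\cup A')$ do not all have the same Euler characteristic. At least one of them is not homotopy equivalent to $\Rips(S^n)$, although every $Y\cup A'$ is $\eps$-dense.
\end{proof}

\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:examples}]
(1) Choose $\rho$ such that $[\delta-2\rho,\delta+2\rho]$ lies strictly between $0$ and the injectivity radius. The distance is smooth near the compact set of pairs whose distance lies in this interval. So its Hessian in the first variable is at least $-2\Lambda$ there, for some $\Lambda\geq1$. Let $t\mapsto x_t$ be the minimizing geodesic from $x$ to $x'$. The function $t\mapsto d(x_t,y)$ has second derivative at least $-2\Lambda d(x,x')^2$. It therefore exceeds its chord by at most $\Lambda t(1-t)d(x,x')^2$.

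(2) Let $t\mapsto x_t$ be the geodesic from $x$ to $x'$. For small $\rho$, the points $x,x',y$ lie in the $\mathrm{CAT}(\kappa)$ space $\overline B_R(x)$, and their triangle has perimeter less than twice the diameter of the model plane. So $d(x_t,y)$ is at most the corresponding distance in the comparison triangle. The model plane is homogeneous, and the estimate of (1) applies to it.

(3) Let $\tau$ be a positive real number not exceeding the reach, and put $\rho=\tau$. Given $x,x'\in M$ with $|x-x'|<\tau$, let $m=(1-t)x+tx'$. Let $x_t$ be the point of $M$ nearest to $m$, and put $v=m-x_t$, so that $|v|<\tau$. By \cite[Theorem 4.8(7)]{Fed59},
\[
\langle v,y-x_t\rangle\leq\frac{|v|\,|y-x_t|^2}{2\tau}\qquad\text{for all }y\in M .
\]
Averaging over $y=x$ and $y=x'$ with weights $1-t$ and $t$ gives
\[
|v|^2\leq\frac{|v|}{2\tau}\bigl(|v|^2+t(1-t)|x-x'|^2\bigr).
\]
Hence $|v|\leq t|x-x'|^2/\tau$, and in particular $|x_t-x|\leq2t|x-x'|$. Since $|m-y|\leq(1-t)|x-y|+t|x'-y|$ for all $y$, the definition is satisfied with $\Lambda=\max\{2,1/\tau\}$.
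\end{proof}

\end{document}
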